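\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\def\cO{\mathcal{O}}
\def\wt{\widetilde}
\def\Pic{\mathrm{Pic}}
\def\Hom{\mathrm{Hom}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remarks}

\begin{document}
\title[Gaussian maps of singular curves on K3 surfaces]{Gaussian maps of singular curves on K3 surfaces via the cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a K3 surface whose Picard group is generated by the class of an integral curve of arithmetic genus $g$ and geometric genus $g-1$. Denote by $C$ the normalization of this curve and by $T\subset C$ the divisor lying over its double point. Fontanari and Sernesi showed that the Gaussian map $\Phi_{\omega_C(-T)}$ is not surjective if $g\ge 9$. We give a short proof, valid for every $g\ge 3$. It uses only Riemann--Roch, Serre duality and an elementary modification of the cotangent bundle of $S$.
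\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an invertible sheaf on a nonsingular complex projective curve $C$. The \emph{Gaussian map} of $A$ is
$$
\Phi_A:\bigwedge^2H^0(C,A)\longrightarrow H^0(C,\omega_CA^2),\qquad s\wedge t\longmapsto s\,dt-t\,ds,
$$
where the expression on the right is computed in any local trivialization of $A$. The interest of these maps for K3 surfaces goes back to the following result (\cite{jW87}, \cite{BM87}):

\begin{thm}[Wahl]
If $C$ is a nonsingular hyperplane section of a K3 surface, then $\Phi_{\omega_C}$ is not surjective.
\end{thm}

For the normalization $C$ of a nodal curve, Kemeny \cite{mK15} replaced $\omega_C$ by $\omega_C(-T)$, where $T$ is the preimage of the nodes. For one-nodal curves of arithmetic genus $g\ge14$ in the primitive class, he proved non-surjectivity at the general point of one component of their moduli space (\cite{mK15}, Theorem 1.7). On K3 surfaces of Picard number one, Fontanari and Sernesi \cite{FS19} then removed the generality assumption and allowed a cusp. The case $g\ge 9$ of the following statement is their main theorem.

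\begin{thm}\label{main}
Let $S$ be a K3 surface with $\Pic(S)=\mathbb{Z}[L]$ and $L\cdot L=2g-2$, where $g\ge3$. Suppose that $f:C\to S$ maps a nonsingular curve of genus $g-1$ birationally onto a member of $\vert L\vert$, and let $T=P+Q$ be the fibre of $f$ over the singular point of $f(C)$. Then $\Phi_{\omega_C(-T)}$ is not surjective.
\end{thm}

The singular point is either a node or an ordinary cusp, and in the second case $P=Q$.

The proof in \cite{FS19} has four ingredients: a very ampleness theorem on the blow-up of $S$, obtained by Reider's method; L'vovski's theorem on hyperplane sections \cite{Lv92}; the Brill--Noether theory of singular curves on K3 surfaces \cite{FKP07}; and a comparison between the cokernels of two Gaussian maps. The purpose of this note is to give a proof which needs none of them.

The argument runs as follows. For $g\le12$ the source of $\Phi_{\omega_C(-T)}$ has smaller dimension than its target. For $g\ge13$, surjectivity would produce a nonzero homomorphism
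$$
f^*\Omega^1_S\longrightarrow B:=\omega_C^{-1}(2T)
$$
(Proposition \ref{P:conormal}). On the other hand the kernel of any nonzero homomorphism $\Omega^1_S\to f_*B$ is a simple vector bundle, and this forces $\chi(B)\ge -22-g/2$ (Proposition \ref{P:bound}). Since $\chi(B)=10-3g$, we get a contradiction.

Both steps rest on known ideas. The first is the approach of Beauville and M\'erindol \cite{BM87} to Wahl's theorem. It was adapted to nodal curves by Halic (\cite{mH12}, corrected in \cite{mH13}, where a different variant of $\Phi_{\omega_C}$ is treated) and by Kemeny \cite{mK15}. The second is modelled on \cite{mH12}, \S 2, where the same kind of kernel is studied by means of Bogomolov's inequality. We use instead the inequality for simple bundles familiar from Mukai \cite{sM84} and Lazarsfeld \cite{rL86}. Halic and Kemeny both conclude through the vanishing of $H^0(C,f^*T_S)$. For one node, the former obtains it when $g\ge 52$ and the latter for a general member of a component. Our observation is that this vanishing is more than one needs. It is enough to exclude maps to the very negative sheaf $B$, and this can be done for every curve and in every genus not already settled by counting dimensions.

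All varieties are complex, and nonsingular curves are connected. About a K3 surface $S$ we use only that $\omega_S\cong\cO_S$, $H^1(S,\cO_S)=0$, $H^0(S,\Omega^1_S)=0$ and $c_2(\Omega^1_S)=24$ (see \cite{dH16}, Chapter 1).

\section{Gaussian maps and the conormal sequence}

We start with a form of the argument of \cite{BM87} which applies to any regular surface.

\begin{prop}\label{P:conormal}
Let $X$ be a nonsingular projective surface with $H^1(X,\cO_X)=0$, let $C\subset X$ be a nonsingular curve, and set $A=\cO_C(C)$. If $H^1(C,A)\ne0$ and $\Phi_A$ is surjective, then there is a nonzero homomorphism
$$
\Omega^1_{X|C}\longrightarrow\omega_CA^{-2}.
$$
\end{prop}

\begin{proof}
Consider the conormal sequence of $C$ in $X$, tensored by $A^2$:
$$
0\longrightarrow A\longrightarrow \Omega^1_{X|C}\otimes A^2\stackrel{\rho}{\longrightarrow}\omega_CA^2\longrightarrow0.
$$
Since $H^1(X,\cO_X)=0$, any $s,t\in H^0(C,A)$ extend to sections $\tilde s,\tilde t$ of $\cO_X(C)$. The expression $\tilde s\,d\tilde t-\tilde t\,d\tilde s$ defines a global section of $\Omega^1_X(2C)$, and $\rho$ sends its restriction to $C$ to $\Phi_A(s\wedge t)$. Hence the surjectivity of $\Phi_A$ implies that of $H^0(\rho)$, so that $H^1(C,A)$ injects into $H^1(C,\Omega^1_{X|C}\otimes A^2)$. The latter space is therefore nonzero, and its Serre dual is $\Hom(\Omega^1_{X|C},\omega_CA^{-2})$.
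\end{proof}

\section{Elementary modifications of the cotangent bundle}

The next result is the only place where the hypothesis on the Picard group enters. No condition is imposed on the singularities of $f(C)$.

\begin{prop}\label{P:bound}
Let $S$ be a K3 surface with $\Pic(S)=\mathbb{Z}[L]$ and $L\cdot L=2g-2$, and let $f:C\to S$ map a nonsingular curve birationally onto a member of $\vert L\vert$. If $B$ is an invertible sheaf on $C$ with $\Hom(f^*\Omega^1_S,B)\neq0$, then
$$
\chi(B)\ge-22-\frac g2.
$$
\end{prop}

\begin{proof}
By adjointness there is a nonzero homomorphism $\Omega^1_S\to f_*B$. Its kernel $F$ and its image $G$ form an exact sequence:
\begin{equation}\label{E:modif}
0\longrightarrow F\longrightarrow\Omega^1_S\longrightarrow G\longrightarrow0.
\end{equation}
Both $f_*B$ and its nonzero subsheaf $G$ are torsion free of rank one on the integral curve $f(C)$. Thus $f_*B/G$ has finite length, and $\chi(G)\le\chi(B)$. Moreover $c_1(G)=L$, and $G$ has depth one, hence projective dimension one over $\cO_S$, at every closed point of $f(C)$. So $F$ is locally free of rank two with $\det F=L^{-1}$, and $F^\vee\cong F\otimes L$. Since $L$ is effective and $H^0(S,\Omega^1_S)=0$, we also have:
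\begin{equation}\label{E:van}
H^0(S,F\otimes L^k)=0\qquad\text{for all }k\le0.
\end{equation}

We claim that $F$ is simple. Suppose that $u$ is a non-scalar endomorphism of $F$. After subtracting from $u$ one of its eigenvalues at some point, we may assume that the constant $\det u$ is zero. Then the image of $u$ has rank one, its double dual is $L^m$ for some integer $m$, and $u$ factors as
$$
F\longrightarrow L^m\longrightarrow F.
$$
The first arrow is a nonzero section of $F\otimes L^{m+1}$, so $m\ge0$ by \eqref{E:van}. The second is a nonzero section of $F\otimes L^{-m}$, so $m<0$. This contradiction proves the claim. By Serre duality $h^2(F\otimes F^\vee)=h^0(F\otimes F^\vee)=1$, and therefore
$$
\chi(F\otimes F^\vee)\le2.
$$

It remains to compute. Riemann--Roch gives $\chi(\Omega^1_S)=-20$ and $\chi(F)=g+3-c_2(F)$, so \eqref{E:modif} yields $c_2(F)=g+23+\chi(G)$. Applying Riemann--Roch once more we find
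$$
2\ge\chi(F\otimes F^\vee)=8+c_1(F)^2-4c_2(F)=-2g-86-4\chi(G).
$$
Hence $\chi(B)\ge\chi(G)\ge-22-g/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Set $A=\omega_C(-T)$. Suppose first that $3\le g\le12$. The canonical system of $C$ has no base points, so $h^0(A)\le g-2$. On the other hand $h^0(\omega_CA^2)\ge\chi(\omega_CA^2)=5g-14$. Since
$$
5g-14-\binom{g-2}{2}=1+\frac{(g-3)(12-g)}{2}>0,
$$
the map $\Phi_A$ cannot be surjective.

Now let $g\ge13$. Blow up the singular point of $f(C)$, obtaining a surface $\wt S$ with exceptional curve $E$. If the point has multiplicity $\mu\ge2$, the strict transform of $f(C)$ has arithmetic genus $g-\binom{\mu}{2}$ and geometric genus $g-1$. So $\mu=2$ and the strict transform is nonsingular. We identify it with $C$, so that $T=E_{|C}$. Since $\omega_{\wt S}=\cO_{\wt S}(E)$, the adjunction formula gives $\cO_C(C)=A$. Moreover
$$
H^1(\wt S,\cO_{\wt S})=0,\qquad H^1(C,A)\cong H^0(C,\cO_C(T))^\vee\ne0.
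$$

Assume that $\Phi_A$ is surjective. Proposition \ref{P:conormal} provides a nonzero homomorphism
$$
\Omega^1_{\wt S|C}\longrightarrow B:=\omega_CA^{-2}=\omega_C^{-1}(2T).
$$
Its composition with the natural map $f^*\Omega^1_S\to\Omega^1_{\wt S|C}$ is still nonzero, because that map is an isomorphism outside $T$. As $B$ has degree $8-2g$ on a curve of genus $g-1$, Proposition \ref{P:bound} gives
$$
10-3g=\chi(B)\ge-22-\frac g2.
$$
This means $5g\le64$, contrary to $g\ge13$. \qed

\begin{rem}\rm
(i) The bound $g\ge3$ cannot be lowered: for $g=2$ the curve $C$ is elliptic and the target of $\Phi_{\omega_C(-T)}$ is zero.

\medskip

(ii) The second part of the proof also applies to several double points. Suppose that $f(C)\in\vert L\vert$ has exactly $\delta$ singular points, each a node or an ordinary cusp, and let $T$ be the sum of the fibres over them. Then $C$ has genus $g-\delta$ and $\chi(\omega_C^{-1}(2T))=3-3g+7\delta$. Blowing up all the singular points and arguing as above, we find that $\Phi_{\omega_C(-T)}$ is not surjective whenever $5g>14\delta+50$.
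\end{rem}

\end{document}
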